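\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{note}{Note}
\newtheorem*{notes}{Notes}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Gt}{\mathrm G_2}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title{Singular Moduli Spaces of\\ Asymptotically Conical Associative 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\large\bf Abstract}\end{center}

\noindent We show that the moduli space of deformations of an asymptotically conical associative 3-fold in $\R^7$ is locally a real analytic set for every rate $\lambda<1$, generic or not, and we compute its virtual dimension. We then show that it need not be smooth. We construct a connected embedded associative 3-fold with seven planar ends whose moduli space fails to be a topological manifold for every $\lambda\in[-2,1)$.

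\section{Introduction}

Associative 3-folds, introduced by Harvey and Lawson \cite{HarLaw}, are the submanifolds of $\R^7$ calibrated by the $\Gt$-invariant 3-form. Those which are \emph{asymptotically conical} (AC) are the local models for smoothing conical singularities of associatives in $\Gt$-manifolds \cite{Bera,JoyceConj}. Building on McLean's work \cite{McLean} in the compact case, Lotay \cite{Lotay} studied the moduli space $\M(N,\lambda)$ of deformations of an AC associative $N$ with fixed cone and rate $\lambda<1$. For $\lambda$ outside a discrete set, he described it locally as the zero set of a smooth map between finite-dimensional spaces, and showed that its expected dimension is non-negative when $\lambda>-1$. He left undecided whether it is always smooth.

For AC special Lagrangians the analogous moduli spaces are smooth, by work of Marshall \cite{Marshall} and Pacini \cite{Pacini1}. Englebert \cite{Englebert} has obtained a local model like Lotay's for AC Cayley submanifolds. Compact associatives can be obstructed \cite{Gayet,LeeLeung}, for instance products of a circle with an obstructed holomorphic curve. The corresponding products in $\R\times\C^3$ are not AC to a cone with smooth link unless they are planes, and to our knowledge no singular moduli space of AC associatives was previously known.

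\medskip

Our first theorem removes the genericity hypothesis from \cite[Theorems 1.1 and 1.2]{Lotay}. For an associative cone $C$, let $\dd(\mu)$ be the dimension of the space of solutions of the Dirac equation on $C$ which are homogeneous of order $r^\mu$.

\begin{thm}\label{thm1}
Let $N$ be an associative 3-fold in $\R^7$ which is AC to $C$ with any rate $\lambda<1$. There are finite-dimensional vector spaces $\mathcal I,\mathcal O$ and a real analytic map $\pi$ from a neighbourhood of $0\in\mathcal I$ to $\mathcal O$, with $\pi(0)=0$, such that $\M(N,\lambda)$ near $N$ is homeomorphic to $\pi^{-1}(0)$ near $0$. The virtual dimension is
$$\dim\mathcal I-\dim\mathcal O=\begin{cases}\phantom{-}\frac12\dd(-1)+\sum_{-1<\mu\leq\lambda}\dd(\mu)&\text{if }\lambda\geq-1,\\[3pt]-\frac12\dd(-1)-\sum_{\lambda<\mu<-1}\dd(\mu)&\text{if }\lambda<-1.\end{cases}$$
\end{thm}

Our main result is that this conclusion cannot be strengthened to smoothness for any rate $\lambda\geq-2$. Let
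$$\mathcal Q=\{u\in\R^3:u_1^2+u_2^2=u_3^2\}.$$

\begin{thm}\label{thm2}
There is a connected embedded associative 3-fold $N=-N$ in $\R^7$, which is AC with rate $-2$ to a union of seven 3-planes, such that the following hold for every $\lambda\in[-2,1)$.
\begin{itemize}
\item[\rm(i)] Near $N$, the set $\{N'\in\M(N,\lambda):N'=-N'\}$ is homeomorphic to a neighbourhood of the origin in $\R\times\mathcal Q$, with $N$ corresponding to the origin.
\item[\rm(ii)] No neighbourhood of $N$ in $\M(N,\lambda)$ is a topological manifold.
\end{itemize}
\end{thm}

\begin{remarks}\leavevmode
\begin{itemize}
\item[(a)] The range $[-2,1)$ contains every rate for which \cite{Lotay} predicts a moduli space of non-negative dimension. In our example the virtual dimension is $0$ for $\lambda\in[-2,0)$ and $28$ for $\lambda\in[0,1)$.
\item[(b)] We do not settle the case $\lambda<-2$. We know of no non-planar AC associative with such a rate.
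\item[(c)] The example is diffeomorphic to $\#^3(S^1\times S^2)$ with seven points removed.
\end{itemize}
\end{remarks}

Sections \ref{s2} and \ref{s3} contain the definitions and the linear theory, and \S\ref{s4} proves Theorem \ref{thm1} by standard methods. To construct $N$, we take a plane and three Lawlor necks lying in different hyperplanes, each meeting the plane in two points, and resolve the six intersections by small Lawlor necks. The small necks interact through the Green's function of the Dirac operator on the plane. In \S\ref{s5} we choose the configuration so that this interaction has a fold singularity. We carry out the gluing in \S\ref{s6}, and in \S\ref{s7} we show that the fold survives and deduce (ii) from (i) by Smith theory.

Resolving intersections by Lawlor necks is due to Butscher \cite{Butscher} and Joyce \cite{JoyceV} for compact special Lagrangians, to Pacini \cite{Pacini2} for AC special Lagrangians, and to Nordstr\"om (unpublished) and Bera \cite{Bera} for compact associatives. Our linear estimates follow the usual pattern of such constructions, and our interaction map is in the spirit of the balancing conditions for minimal surfaces in \cite{Traizet}. The additional ingredient we need is the leading term of the obstruction, in $C^2$ with respect to all parameters.

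\begin{notes}\leavevmode
\begin{itemize}
\item[(a)] An estimate $O(r^\mu)$ on an end, or near a puncture, includes the estimates $O(r^{\mu-k})$ for $k$th derivatives.
\item[(b)] We fix a H\"older exponent $a\in(0,1)$ throughout.
\end{itemize}
\end{notes}

\section{Asymptotically conical associative submanifolds of $\R^7$}\label{s2}

\begin{dfn}
Let $e_1,\dots,e_7$ be the standard basis of $\R^7$, and let
$$\varphi=dx_{123}+dx_{145}+dx_{167}+dx_{246}-dx_{257}-dx_{347}-dx_{356}.$$
Define $\times$ and $\chi$ by $\langle x\times y,z\rangle=\varphi(x,y,z)$ and $\langle\chi(x,y,z),w\rangle=*\varphi(x,y,z,w)$. A 3-fold $N$ is \emph{associative} if it is calibrated by $\varphi$ for some orientation, which we then always use.
\end{dfn}

By \cite[Corollary IV.1.7]{HarLaw} this is equivalent to $\chi|_N=0$. In particular $-N$ is associative whenever $N$ is. The form $\chi$ is $\Gt$-equivariant, and $\chi(x,y,z)$ is orthogonal to $x,y,z$. The next observation will allow us to compute the gluing obstruction.

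\begin{lem}\label{level}
Let $f:U\to\R^7$ be an associative immersion of a compact connected 3-manifold with two boundary components $S_\pm$. For $n\in\R^7$ put $u=\langle f,n\rangle$. Then the intervals $u(S_+)$ and $u(S_-)$ intersect.
\end{lem}

\begin{proof}
Otherwise some regular value between them has as its preimage a non-empty closed surface $S$. Since tangent spaces are closed under the cross product, $f^*(n\lrcorner\varphi)=*du$. The left side is exact, but $\int_S*du=\pm\int_S|du|\neq0$.
\end{proof}

\begin{dfn}
Let $C$ be a cone with smooth compact embedded link. A properly embedded 3-fold $N$ is \emph{AC to $C$ with rate} $\lambda<1$ if, outside a compact set, it is the graph of a normal vector field of order $O(r^\lambda)$ over the complement of a ball in $C$.

Given a weight function $\rho>0$ on a Riemannian manifold, the $C^{k,a}_\mu$ norm of a section is the supremum over $x$ of $\rho(x)^{-\mu}$ times its $C^{k,a}$ norm on a small ball of fixed radius about $x$, with the metric scaled by $\rho(x)^{-2}$. On an AC 3-fold we take $\rho=1+|x|$, and we put $C^\infty_\mu=\bigcap_kC^{k,a}_\mu$.
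\end{dfn}

\begin{dfn}\label{Fdfn}
Let $N$ be an AC associative. Let $\nu\subset N\times\R^7$ be a rank 4 bundle transverse to $TN$ and equal to the normal bundle of $C$ on the ends, with orthogonal projection $\pi_\nu$. For a section $v$ of $\nu$ put $f(x)=x+v(x)$ and
$$F(v)=\pi_\nu\,\chi\big(df(\epsilon_1),df(\epsilon_2),df(\epsilon_3)\big),$$
where $(\epsilon_i)$ is an oriented orthonormal frame. We abbreviate the right side to $\pi_\nu\chi(df)$.
\end{dfn}

If $f$ is an immersion transverse to $\nu$, then $\pi_\nu$ is injective on its normal spaces, so $F(v)=0$ exactly when $f$ is associative. Near $N$, the moduli space $\M(N,\lambda)$ is the zero set of $F$ near $0$ in $C^\infty_\lambda(\nu)$ \cite[Definition 4.1, Proposition 4.7]{Lotay}. Any other transverse bundle asymptotic to the normal bundle of $C$ gives the same topological space. Notice that $F$ is a cubic polynomial in $dv$.

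\medskip

For a unit vector $n$, the hyperplane $n^\perp$ is a copy of $\C^3$ with complex structure $Jx=n\times x$. The associatives contained in it are its special Lagrangians. We use the following examples of Lawlor \cite{Lawlor}; see also \cite[\S3.3]{IJO} and \cite[Example 4.7]{Bera}.

\begin{prop}\label{lawlor}
Let $P_\pm\subset n^\perp$ be associative planes with $P_+\cap P_-=0$. There is an embedded associative $\Lambda\subset n^\perp$, diffeomorphic to $S^2\times\R$, whose ends are graphs over $P_\pm$ of
$$b_\pm\frac{x\times n}{|x|^3}+O(|x|^{-3}),\qquad b_\pm\neq0.$$
The map $-1$ preserves $\Lambda$ and each of its ends. We call $\Lambda$ a \emph{Lawlor neck}.
\end{prop}

\section{The Dirac operator}\label{s3}

Up to bundle isomorphisms, the linearisation of $F$ at $0$ is the formally self-adjoint elliptic operator
$$Dv=\textstyle\sum_i\epsilon_i\times\nabla^\perp_{\epsilon_i}v$$
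on normal vector fields \cite[\S5]{McLean}. Let $D_C$ be this operator on $C$, and let $\D=\{\mu:\dd(\mu)\neq0\}$, a discrete subset of $\R$. The following facts come from the general theory of \cite{LM,MP}, together with \cite[Propositions 5.7 and 5.8, Lemma 6.5]{Lotay}.

\begin{prop}\label{fred}\leavevmode
\begin{itemize}
\item[\rm(i)] For $\mu\notin\D$, the map $D:C^{1,a}_\mu\to C^{0,a}_{\mu-1}$ is Fredholm, and its cokernel is dual to its kernel at weight $-2-\mu$. The index increases by $\dd(\gamma)$ as the weight increases through $\gamma$. It equals $\pm\frac12\dd(-1)$ at $-1\pm\epsilon$ for small $\epsilon>0$.
\item[\rm(ii)] Let $\gamma<\mu$ with $\gamma\notin\D$. Suppose that $w\in C^{k+1,a}_\mu$ and $D_Cw\in C^{k,a}_{\gamma-1}$ on an end of $C$. On a smaller end, $w$ is a sum of homogeneous solutions with orders in $(\gamma,\mu]$ and a remainder in $C^{k+1,a}_\gamma$. Each term is bounded by a constant times the sum of the two given norms.
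\end{itemize}
\end{prop}

The Fredholm and duality statements also hold when finitely many points are removed and $\rho$ is the distance to them. On a plane, $\D=\Z\setminus\{-1\}$, and the solutions of order $0$ are the constants, so $\dd(0)=4$.

\begin{note}
Suppose that $N=-N$. We call a section \emph{odd} or \emph{even} according to its parity as an $\R^7$-valued function. The oriented tangent planes at $x$ and $-x$ coincide, so $F$ and $D$ take odd sections to even sections. The Fredholm theory applies to these subspaces, counting only odd homogeneous solutions. Constants are even, so for planar ends preserved by $-1$ \emph{there are no critical weights in $(-2,1)$ for odd sections}.
\end{note}

On an associative in $n^\perp$, a normal field has the form $un+JY$ with $u$ a function and $Y$ tangent. The identity $\epsilon_i\times J\epsilon_j=\delta_{ij}n-J(\epsilon_i\times\epsilon_j)$ gives
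\begin{equation}\label{SL}
D(un+JY)=(\operatorname{div}Y)\,n-J(\nabla u+\operatorname{curl}Y).
\end{equation}
In particular $J\nabla h$ lies in the kernel when $h$ is harmonic. The first part of the next lemma is known; see \cite[Proposition 7.2]{Bera}.

\begin{lem}\label{neck}
Let $\Lambda$ be a Lawlor neck and $\gamma\in(-2,0)$. The kernel of $D$ on $C^{1,a}_\gamma$ is spanned by the normal part $\kappa$ of the position vector, which is odd. If $\beta$ is a smooth function equal to $0$ far out on one end and $1$ far out on the other, then $D(\beta n)=-J\nabla\beta$ spans a complement to $D(C^{1,a}_\gamma)$.
\end{lem}

\begin{proof}
An element $un+JY$ of the kernel is $O(r^{-2})$ by Proposition \ref{fred}(ii). By \eqref{SL}, $u$ is harmonic, so $u=0$. As $\Lambda$ is simply connected, $Y=\nabla h$ with $h$ harmonic. The function $h$ has a limit on each end and is determined by these limits, so the kernel has dimension at most one. It contains the dilation field $\kappa\neq0$.

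Write $\kappa=J\nabla h$. By duality $\kappa$ also spans the cokernel. Finally, $\int\langle J\nabla\beta,\kappa\rangle$ is the flux of $\nabla h$ through an end. This is non-zero, because $\int|\nabla h|^2$ is the flux multiplied by the difference of the two limits.
\end{proof}

\section{The moduli space}\label{s4}

\begin{prop}\label{rates}
Let $\lambda<\mu<1$ with $(\lambda,\mu]\cap\D=\emptyset$. An associative which is AC to $C$ with rate $\mu$ is AC with rate $\lambda$, and the $C^\infty_\mu$ and $C^\infty_\lambda$ topologies on such associatives agree.
\end{prop}

\begin{proof}
Write the ends as the graph of $v$ over $C$. Then $D_Cv=Q(v)$, where $Q$ is a sum of quadratic and cubic terms in $dv$. Hence $Q(v)\in C^\infty_{2\mu-2}$. Choose $\gamma\notin\D$ with $2\mu-1\leq\gamma\leq\mu-\frac12(1-\mu)$. By Proposition \ref{fred}(ii), $v$ has rate $\max(\lambda,\gamma)$. Since $1-\gamma\geq\frac32(1-\mu)$, finitely many repetitions give rate $\lambda$.

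If $v_i\to v$ in $C^\infty_\mu$, then $Q(v_i)\to Q(v)$ in $C^\infty_{2\mu-2}$. The bounds in Proposition \ref{fred}(ii), applied to $v_i-v$ at each step, give convergence in $C^\infty_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $\mu\in(\lambda,1)$ with $(\lambda,\mu]\cap\D=\emptyset$, and with $\mu<-1$ if $\lambda<-1$. By Proposition \ref{rates} it suffices to describe $\M(N,\mu)$. By the scaled Schauder estimates, small zeros of $F$ in $C^{1,a}_\mu$ lie in $C^\infty_\mu$, and the two topologies on them agree.

The map $F:C^{1,a}_\mu\to C^{0,a}_{\mu-1}$ is a bounded polynomial with Fredholm derivative at $0$. Let $\mathcal I$ be the kernel of this derivative, $\mathcal W$ a closed complement of $\mathcal I$, and $\mathcal O$ a complement of the image. By the analytic implicit function theorem, the equation $F(x+w)=o$ determines $(w,o)\in\mathcal W\times\mathcal O$ near $0$ as an analytic function of small $x\in\mathcal I$. Put $\pi(x)=o$. The index formula follows from Proposition \ref{fred}(i).
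\end{proof}

\section{Configurations of Lawlor necks}\label{s5}

Let $\Pi=\langle e_1,e_2,e_3\rangle$. Its stabiliser $\SO(4)\subset\Gt$ acts transitively on pairs of unit vectors in $\Pi\times\Pi^\perp$. Let $\mathcal G=\R^+\times\SO(4)$, with $\R^+$ acting by dilation.

\subsection{The building block}

In $\C^3$ consider the Lawlor neck and the special Lagrangian plane
\begin{gather*}
\{zx:x\in S^2\subset\R^3,\ \operatorname{Im}z^3=1,\ 0<\arg z<\pi/3\},\\
P=\diag(e^{\pi i/6},e^{5\pi i/12},e^{5\pi i/12})\R^3.
\end{gather*}
Comparing arguments in each coordinate, we see that they meet only at the points $\pm(e^{\pi i/6},0,0)$. The tangent plane to the neck there is $\diag(e^{-\pi i/3},e^{\pi i/6},e^{\pi i/6})\R^3$, which is transverse to $P$. The neck is disjoint from $iP$, and its asymptotic planes $\R^3$ and $e^{\pi i/3}\R^3$ meet $P$ and $iP$ only at $0$.

Choose a unit vector $n_0\in\Pi^\perp$, and identify $\C^3$ with $n_0^\perp$ by an isomorphism of $\SU(3)$-structures taking $P$ to $\Pi$. We obtain a Lawlor neck $L_0\subset n_0^\perp$ with $L_0\cap\Pi=\{\pm q_0\}$ and $L_0\cap\Pi^\perp=\emptyset$. Let $\Lambda_0\subset n_0^\perp$ be a Lawlor neck asymptotic to $\Pi\cup T_{q_0}L_0$. After dilating $\Lambda_0$ and possibly changing the sign of $n_0$, its coefficient in Proposition \ref{lawlor} on the end over $\Pi$ is $1$. Denote the other coefficient by $b$.

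\begin{lem}\label{disjoint}
For almost all $g\in\mathcal G$, the necks $L_0$ and $gL_0$ are disjoint and their asymptotic cones meet only at $0$.
\end{lem}

\begin{proof}
All sets below are semialgebraic. Let $\alpha(x)=\operatorname{dist}(x,\Pi)^2/|x|^2$. Its level sets with $0<\alpha<1$ are 6-dimensional orbits of the 7-dimensional group $\mathcal G$. On $L_0$ the function $\alpha$ is analytic, less than $1$, and zero only at $\pm q_0$. So the pairs $(x,y)\in L_0^2$ with $\alpha(x)=\alpha(y)>0$ form a set of dimension at most $5$. For each such pair the solutions of $gx=y$ form a set of dimension $1$. The set where $gq_0=\pm q_0$ has dimension $4$. Thus $L_0$ meets $gL_0$ only for $g$ in a set of dimension at most $6$.

On the link of the cone we have $0<\alpha<1$. The same count shows that the link meets its image only for a subset of $\SO(4)$ of dimension at most $4+1<6$.
\end{proof}

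\subsection{The interaction map}

\begin{dfn}
A \emph{configuration} is a triple $(g_1,g_2,g_3)\in\mathcal G^3$ for which the six points $\pm q_j$, where $q_j=g_jq_0$, are distinct. Put $L_j=g_jL_0$, and let $n_j$ and $\Lambda_j$ be the images of $n_0$ and $\Lambda_0$ under the $\SO(4)$ part of $g_j$. For $x,q\in\Pi$ let
$$E(x,q)=\frac{x-q}{|x-q|^3}+\frac{x+q}{|x+q|^3}.$$
For $\theta=(t_2,t_3,s_1,s_2,s_3)\in(\R^+)^5$ with $t_2,t_3$ near $1$, put $t_1=1$ and define the \emph{interaction map} $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ by
\begin{equation}\label{Phi}
\Phi_j(\theta)=\frac1{t_j}\sum_{i\neq j}s_i\,\varphi\big(E(t_jq_j,t_iq_i),n_i,n_j\big).
\end{equation}
We write this as $\Phi=A(t)s$, where $A(t)$ is a $3\times3$ matrix with zero diagonal.
\end{dfn}

\begin{dfn}
A point $\theta^*$ is a \emph{fold} of a smooth map $\Psi$ from an open subset of $(\R^+)^5$ to $\R^3$ if $\partial(\Psi_2,\Psi_3)/\partial(s_2,s_3)$ is invertible there, and the restriction of $\Psi_1$ to the level set of $(\Psi_2,\Psi_3)$ has a nondegenerate critical point at $\theta^*$ with indefinite Hessian.
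\end{dfn}

\begin{note}
By the Morse lemma, the level set of $\Psi$ through a fold is locally homeomorphic to $\mathcal Q$ near $0$. Folds are stable. Indeed, if $\Psi^i\to\Psi$ in $C^2$, the level sets of $(\Psi^i_2,\Psi^i_3)$ at the value $(\Psi_2,\Psi_3)(\theta^*)$ converge in $C^2$ as graphs over $(s_1,t_2,t_3)$. Nondegenerate critical points persist, so for large $i$ the map $\Psi^i$ has a fold, and these folds tend to $\theta^*$.
\end{note}

\begin{prop}\label{config}
There is a configuration such that $L_1,L_2,L_3$ are disjoint, the seven planes given by $\Pi$ and the asymptotic planes of the $L_j$ meet pairwise only at $0$, and $\Phi$ has a fold at a point $\theta^*=(1,1,s^*)$ with all $s_j^*>0$.
\end{prop}

\begin{proof}
We first find a fold. Take $q_1=e_1$, $q_2=\sqrt3\,e_1$, $q_3=\sqrt3\,e_2$ and $n_j=m_j/|m_j|$, where
$$m_1=e_4+3e_5-2e_6,\qquad m_2=e_5+e_6,\qquad m_3=e_4.$$
On $\Pi^\perp$ we have $\omega_1:=e_1\lrcorner\varphi=dx_{45}+dx_{67}$ and $\omega_2:=e_2\lrcorner\varphi=dx_{46}-dx_{57}$. Hence
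\begin{gather*}
\omega_1(m_1,m_2)=1,\qquad\omega_1(m_3,m_1)=3,\qquad\omega_1(m_3,m_2)=1,\\
\omega_2(m_1,m_3)=2,\qquad\omega_2(m_2,m_3)=-1.
\end{gather*}
Put $y=3t_2^2$, $z=3t_3^2$, $\sigma_i=s_i/|m_i|$ and $\phi_j=|m_j|\Phi_j/(2|q_j|)$, and let
$$U=(1+z)^{-3/2},\qquad V=(y+z)^{-3/2},\qquad W=y^{-1/2}(y-1)^{-2}.$$
Then \eqref{Phi} reads
$$\phi_1=2yW\sigma_2+3U\sigma_3,\qquad\phi_2=(y+1)W\sigma_1+V\sigma_3,\qquad\phi_3=2U\sigma_1-V\sigma_2.$$
We may use $\phi_2,\phi_3$ as coordinates in place of $\sigma_2,\sigma_3$, and then
\begin{equation}\label{phi1}
\phi_1=(y+z)^{3/2}\big[(y-3)WU\sigma_1+3U\phi_2-2yW\phi_3\big].
\end{equation}
Consider the point $y=z=3$, $\sigma=(8\sqrt3,72\sqrt2,48\sqrt6)$. There $W\sigma_1=2$, $U=\frac18$, $\phi_2=16$ and $\phi_3=-2\sqrt3$, and the bracket in \eqref{phi1} equals $9$. Holding $\phi_2,\phi_3$ fixed, we find
$$\partial_{\sigma_1}\phi_1=0,\qquad V\partial_y\phi_1=\tfrac94+\tfrac14-\tfrac52=0,$$
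and along $y=3$,
$$\partial_z\phi_1=\tfrac92(3+z)^{1/2}\big[1-32(1+z)^{-5/2}\big].$$
So the point is critical and $\partial_z^2\phi_1>0$ there. Also $\partial_{\sigma_1}^2\phi_1=\partial_{\sigma_1}\partial_z\phi_1=0$ and $\partial_{\sigma_1}\partial_y\phi_1\neq0$. The Hessian is therefore nondegenerate and indefinite, and we have a fold.

Next we perturb the configuration. In general,
$$\Phi_1=\frac{A_{13}}{A_{23}}\Phi_2+\frac{A_{12}}{A_{32}}\Phi_3-\frac{\det A}{A_{23}A_{32}}\,s_1.$$
So the conditions for a critical point at $t=(1,1,1)$ are $\det A=0$ and the two equations $\partial_{t_2}\Phi_1=\partial_{t_3}\Phi_1=0$, which are linear in $(s_1,\Phi_2,\Phi_3)$. For the configuration above, \eqref{phi1} shows that their coefficient matrix with respect to $(s_1,\Phi_3)$ is triangular and invertible. By continuity, every nearby configuration in the set $Z=\{\det A(1,1,1)=0\}$ has a fold of the required form.

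With the $q_j$ as above and the $m_j$ variable, $\det A(1,1,1)$ is a non-vanishing multiple of
$$\omega_1(m_1,m_2)\big[3\,\omega_1(m_3,m_2)\,\omega_2(m_1,m_3)+2\,\omega_1(m_3,m_1)\,\omega_2(m_2,m_3)\big].$$
Adding $\epsilon e_5$ to $m_1$, $m_2$ or $m_3$ changes the bracket by $-2\epsilon$, $6\epsilon$ or $2\epsilon$ respectively. Thus $Z$ is locally a smooth hypersurface in $\mathcal G^3$, and each projection $Z\to\mathcal G^2$ is a submersion. By Lemma \ref{disjoint}, almost every nearby point of $Z$ has the required disjointness properties.
\end{proof}

\section{The gluing problem}\label{s6}

Fix the configuration of Proposition \ref{config}. Let $B$ be a closed ball about $\theta^*$, so small that for $\theta\in B$ the only intersections among $\Pi$ and the $t_jL_j$ are the points $\pm t_jq_j$. Let $\tau>0$ be small, and put
$$\delta=-\tfrac{15}{8},\qquad R=\tau^{4/5}.$$
All implied constants in this section are independent of $\tau$ and of $\theta\in B$.

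\subsection{Setting up the problem}

Let $X=\Pi\sqcup L_1\sqcup L_2\sqcup L_3$, with the twelve preimages of the $\pm q_j$ marked. Near a marked point we use as coordinate $x$ the orthogonal projection to the tangent plane, centred at that point. This plane is $\Pi$ or $P_j=T_{q_j}L_j$. We use the same projections as coordinates on the ends of $\Lambda_j^*=(s_j^*)^{1/3}\Lambda_j$ and its dilates.

\begin{dfn}
Remove the balls $|x|\leq R$ about the marked points from $X$. For each $j$ take two copies of $\tau\Lambda_j^*$, one for each of $\pm q_j$, and remove the regions $|x|\geq2R$ from their ends. Let $M$ be the connected manifold obtained by identifying corresponding annuli $R<|x|<2R$. The map $-1$ induces an involution of $M$ which exchanges the two copies of each neck.
\end{dfn}

We next parametrise the pieces, smoothly in $\theta\in B$ and independently of $\tau$. Choose odd diffeomorphisms
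$$\psi_\theta:\Pi\to\Pi,\qquad\psi_\theta:L_j\to t_jL_j,\qquad\psi'_\theta:\Lambda_j^*\to s_j^{1/3}\Lambda_j$$
which are the identity at $\theta^*$ and satisfy the following conditions.
\begin{itemize}
\item $\psi_\theta$ takes $\pm q_j$ to $\pm t_jq_j$ and preserves the centred coordinate $x$ nearby. Outside a compact set it is the identity on $\Pi$ and dilation by $t_j$ on $L_j$.
\item $\psi'_\theta$ preserves the coordinate $x$ far out on the ends.
\end{itemize}

Define a normal field $w_\theta$ by
$$w_\theta=\sum_is_i\,E(\,\cdot\,,t_iq_i)\times n_i\quad\text{on }\Pi,\qquad w_\theta=b\,s_j\,n_j\times\nabla G_j\quad\text{on }t_jL_j.$$
Here $G_j$ is the sum of the decaying Green's functions of the Laplacian on $t_jL_j$ with poles at $\pm t_jq_j$, normalised so that $G_j=|x|^{-1}+O(1)$ at each pole. Then $w_\theta$ is odd, it is $O(r^{-2})$ at infinity, and $Dw_\theta=0$ away from the poles by \eqref{SL}.

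Consider the maps $\psi_\theta+\tau^3w_\theta\circ\psi_\theta$ on $X$, and $\tau y\mapsto\pm t_jq_j+\tau\psi'_\theta(y)$ on the necks. On an annulus both are equal to
$$\pm t_jq_j+x+\tau^3s_jb'\,\frac{x\times n_j}{|x|^3}+O\big(|x|^2+\tau^3|x|^{-1}+\tau^4|x|^{-3}\big),$$
where $b'=1$ over $\Pi$ and $b'=b$ over $P_j$. The error is $O(R^2)$, and the same holds after any number of $\theta$-derivatives. Interpolating between the two maps with a cut-off function of $|x|/R$, we obtain odd embeddings $\iota_\theta:M\to\R^7$.

Give $M$ the metric induced by $\iota_{\theta^*}$, let $\nu$ be the normal bundle of $\iota_{\theta^*}$, and take
$$\rho=\tau+\operatorname{dist}\big(\iota_{\theta^*},\{\pm q_1,\pm q_2,\pm q_3\}\big).$$
By construction, $d\iota_\theta$ and each of its $\theta$-derivatives is bounded in every $C^{k,a}_0$. In particular, after shrinking $B$, every $\iota_\theta$ is uniformly transverse to $\nu$.

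\subsection{The deformation map}

We compensate for the cokernel on the necks by allowing each $L_j$ to rotate. Choose $\xi_j\in\mathfrak g_2$ with $\xi_jq_j=n_j$, which is possible because $\Gt$ is transitive on $S^6$. Choose an even function $\beta$ on $\Lambda_j^*$, equal to $0$ far out over $\Pi$ and to $1$ far out over $P_j$. Let $\beta_j:M\to\R$ be $\beta(\cdot/\tau)$ on the two $j$th necks, $1$ on the part coming from $L_j$, and $0$ elsewhere. The $\beta_j$ have disjoint supports.

\begin{dfn}
For $c\in\R^3$ let $\mathcal R_c=\exp(\sum_jc_j\beta_j\xi_j):M\to\Gt$. For an odd section $v$ of $\nu$ put $f=\mathcal R_c(\iota_\theta+v)$ and
\begin{gather*}
F(\theta,v,c)=\pi_\nu\chi(\mathcal R_c^{-1}df)=\pi_\nu\chi(d\iota_\theta+\alpha),\\
\text{where}\quad\alpha=dv+\textstyle\sum_jc_j\,d\beta_j\otimes\xi_j(\iota_\theta+v).
\end{gather*}
Let $\mathcal X$ be the space of pairs $(v,c)$ with $v$ odd, and $\mathcal Y$ the space of even sections $\eta$ of $\nu$, with the norms
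$$\|(v,c)\|_{\mathcal X}=\tau^{\delta-1}\|v\|_{C^{1,a}_\delta}+\tau^{-1}|c|,\qquad\|\eta\|_{\mathcal Y}=\tau^{\delta-1}\|\eta\|_{C^{0,a}_{\delta-1}}.$$
\end{dfn}

By equivariance of $\chi$, for $(v,c)$ small in $\mathcal X$ the equation $F=0$ says that $f$ is associative.

\begin{lem}\label{est}
Each derivative of $F:B\times\mathcal X\to\mathcal Y$ is uniformly bounded on the unit ball of $\mathcal X$. For each $k$,
$$\|\partial_\theta^kF(\theta,0,0)\|_{\mathcal Y}=O(\tau^{9/40}).$$
\end{lem}

\begin{proof}
The section $F(\theta,0,0)$ vanishes on the necks inside the annuli, and it is $O(R)$ on the annuli. Elsewhere it is $O(\tau^6\rho^{-6})$, since $Dw_\theta=0$. Its $C^{0,a}_{\delta-1}$ norm is therefore
$$O\big(R^{2-\delta}+\tau^6R^{-5-\delta}\big)=O(\tau^{31/10}),$$
and the same holds for its $\theta$-derivatives. Multiplying by $\tau^{\delta-1}$ gives the second claim.

The form $d\beta_j$ has size $O(\tau^{-1})$ and is supported where $\rho$ is comparable to $\tau$. So $\alpha$ and its derivatives with respect to $(\theta,v,c)$ are bounded in the norm $\tau^{\delta-1}\|\cdot\|_{C^{0,a}_{\delta-1}}$. Since $\rho\geq\tau$, this norm dominates that of $C^{0,a}_0$. The first claim follows because $F-F(\theta,0,0)$ is a cubic polynomial in $\alpha$ without constant term, whose coefficients and their $\theta$-derivatives are bounded in $C^{0,a}_0$.
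\end{proof}

Choose unmarked points $x_j\in L_j$ and points $y_j\in\Lambda_j^*$ at which the dilation fields $\kappa$ are non-zero. Let $\ell:\mathcal X\to\R^6$ have components
$$\tau^{\delta-1}\langle v(x_j),\kappa(x_j)\rangle\quad\text{and}\quad\tau^{-1}\langle v(\tau y_j),\kappa(y_j)\rangle,$$
where $\tau y_j$ is taken in the neck at $+q_j$. This map is uniformly bounded. Let $\mathcal L$ be the derivative of $(F,\ell)$ with respect to $(v,c)$ at $(\theta^*,0,0)$.

\begin{prop}\label{inv}
For small $\tau$, the map $\mathcal L:\mathcal X\to\mathcal Y\times\R^6$ is invertible with uniformly bounded inverse.
\end{prop}

\begin{proof}
There are two model operators. The first is $D$ on $X$ punctured at the marked points, acting on odd sections with weight $\delta$ at the punctures and at infinity. Solutions with weight in $(-2,0)$ extend smoothly over the punctures. By Lemma \ref{neck}, they are spanned by the three odd fields $\kappa$ on the $L_j$. This applies to both $\delta$ and $-2-\delta$, so $D$ maps odd sections onto even sections. Together with the three functionals at the $x_j$, it is invertible.

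The second model is $(v,c_j)\mapsto Dv+c_jD(\beta n_j)$ on $\Lambda_j^*$ with weight $\delta$, together with the functional at $y_j$. There is no parity condition here, since the neck at $-q_j$ is determined by the neck at $q_j$. This operator is invertible by Lemma \ref{neck}. Our norms are chosen so that its rescaling by $\tau$ has the same bounds.

On $\{\rho\geq\tau^{7/8}\}$ we identify $M$ with part of $X$ by the coordinates $x$, and on $\{\rho\leq\tau^{1/8}\}$ we identify it with part of the necks. In each region $d\iota_{\theta^*}$ differs from the differential of the model by $o(1)$ in $C^{1,a}_0$. Also $\xi_j\iota_{\theta^*}=n_j+O(\tau)$ on the support of $d\beta_j$ near $q_j$. So in each region $\mathcal L$ differs from the model by $o(1)$ in operator norm.

Choose functions $\eta_1,\eta_2,\eta_3$ of $\rho$ which rise from $0$ to $1$ on $[\tau^{7/8},\tau^{5/8}]$, $[\tau^{5/8},\tau^{3/8}]$ and $[\tau^{3/8},\tau^{1/8}]$ respectively, with $\|d\eta_i\|_{C^{0,a}_{-1}}=O(1/|\log\tau|)$. Their commutators with $\mathcal L$ are $o(1)$. Applying the two model estimates to $\eta_2v$ and $((1-\eta_2)v,c)$ gives
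$$\|(v,c)\|_{\mathcal X}\leq K\|\mathcal L(v,c)\|+o(1)\|(v,c)\|_{\mathcal X}$$
for a constant $K$. For surjectivity, split the given section using $\eta_2$ and $1-\eta_2$, solve the two model problems, multiply the resulting sections by $\eta_1$ and $1-\eta_3$, and add. This defines a uniformly bounded operator $\mathcal P$ with $\mathcal L\mathcal P=1+o(1)$.
\end{proof}

Let $C_c$ be the union of $\Pi$ and the images under $\exp(c_j\xi_j)$ of the asymptotic planes of the $L_j$.

\begin{prop}\label{glue}
After shrinking $B$ independently of $\tau$, for small $\tau$ there is a smooth map $\theta\mapsto(v_\theta,c(\theta))$ on $B$ with $F(\theta,v_\theta,c(\theta))=0$ and
\begin{equation}\label{bounds}
\|\partial_\theta^kv_\theta\|_{C^{1,a}_\delta}=O(\tau^{31/10}),\qquad|\partial_\theta^kc|=O(\tau^{49/40})\qquad\text{for each }k\geq0.
\end{equation}
At these solutions the derivative of $F$ in $(v,c)$ is surjective with 6-dimensional kernel. The image $N_\theta$ of $f_\theta=\mathcal R_{c(\theta)}(\iota_\theta+v_\theta)$ is a connected embedded associative with $N_\theta=-N_\theta$, which is AC to $C_{c(\theta)}$ with rate $-2$.
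\end{prop}

\begin{proof}
By Lemma \ref{est} and Proposition \ref{inv}, the derivative of $(F,\ell)$ in $(v,c)$ stays close to $\mathcal L$, and is uniformly invertible, on a neighbourhood of $(\theta^*,0,0)$ of fixed size. The contraction mapping theorem gives a solution of $(F,\ell)=0$, smooth in $\theta$, with norm $O(\tau^{9/40})$ in $\mathcal X$.

Differentiate the equation $k$ times in $\theta$. Apart from the term containing the $k$th derivative of the solution, each term either contains a lower derivative of the solution or equals $\partial_\theta^kF$ evaluated at the solution. All these are $O(\tau^{9/40})$ by induction and Lemma \ref{est}. This proves \eqref{bounds}.

By elliptic regularity, $f_\theta$ is smooth on $M\times B$ and $v_\theta\in C^\infty_\delta$. We have $f_\theta-\iota_\theta=o(\rho)$ and $df_\theta-d\iota_\theta=o(1)$. Since the pieces have no intersections other than those resolved, and the seven planes meet only at $0$, the map $f_\theta$ is an embedding. Its ends have rate $\delta$, and hence rate $-2$ by Proposition \ref{rates}.
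\end{proof}

\subsection{The leading term of the obstruction}

The bound on $c$ in \eqref{bounds} is far from sharp. We improve it using the fact that $\Pi$ and $L_j$ lie in the common hyperplane $n_j^\perp$.

\begin{prop}\label{limit}
As $\tau\to0$, we have $\tau^{-3}c\to\Phi$ in $C^2(B)$.
\end{prop}

\begin{proof}
Put $\epsilon=\tau^{1/30}$. Let $U\subset M$ consist of the neck at $q_j$ and the adjoining parts $|x|\leq\epsilon$ of $\Pi$ and $L_j$. Let $S_+$ and $S_-$ be its boundary spheres in $\Pi$ and $L_j$ respectively, and put $u=\langle f_\theta,n_j\rangle$. On both spheres \eqref{bounds} gives
$$|v_\theta|=O(\tau^{31/10}\epsilon^\delta)=O(\tau^{3+3/80})=O(\tau^3\epsilon).$$

On $S_+$ we have $\mathcal R_c=1$ and $\iota_\theta=t_jq_j+x+\tau^3w_\theta$. The vector $n_j$ is orthogonal to $\Pi$ and to the $j$th summand of $w_\theta$. The other summands are smooth near $t_jq_j$, so by \eqref{Phi},
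$$u=\tau^3t_j\Phi_j(\theta)+O(\tau^3\epsilon)\qquad\text{on }S_+.$$
On $S_-$ the map $\iota_\theta$ takes values in $n_j^\perp$ and equals $t_jq_j+O(\epsilon)$, while $\mathcal R_c=\exp(c_j\xi_j)$. Since $\xi_jq_j=n_j$ and $|c_j|\leq\epsilon$,
$$u=t_jc_j+O(|c_j|\epsilon+\tau^3\epsilon)\qquad\text{on }S_-.$$
By Lemma \ref{level} these two ranges of values intersect. Hence $c_j-\tau^3\Phi_j=O(|c_j|\epsilon+\tau^3\epsilon)$. This gives first $c_j=O(\tau^3)$ and then
$$\|\tau^{-3}c-\Phi\|_{C^0(B)}=O(\tau^{1/30}).$$

On the other hand, \eqref{bounds} gives $\|\tau^{-3}c-\Phi\|_{C^k(B)}=O(\tau^{-2})$ for every $k$. By the interpolation inequality $\|h\|_{C^2}\leq K_k\|h\|_{C^0}^{1-2/k}\|h\|_{C^k}^{2/k}$, the $C^2$ norm is $O(\tau^{(k-122)/(30k)})$. We take $k>122$.
\end{proof}

\section{A singular moduli space}\label{s7}

By Proposition \ref{limit} and the stability of folds, for small $\tau$ the map $c:B\to\R^3$ has a fold $\theta_\tau$, and $\theta_\tau\to\theta^*$. Put
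$$N=N_{\theta_\tau},\qquad c^*=c(\theta_\tau).$$
We must check that our family, together with its dilations, contains every nearby centrally symmetric deformation of $N$.

\begin{lem}\label{imm}
For small $\tau$, no non-zero first-order variation of $\zeta f_\theta$ with respect to $(\zeta,\theta)\in\R^+\times B$ at $(1,\theta_\tau)$ is everywhere tangent to $N$. More precisely, its normal part is non-zero on a fixed compact subset of the complement of the marked points in $X$.
\end{lem}

\begin{proof}
Take a compact set with interior points in each component of $X$. Suppose that, along a sequence $\tau\to0$, there are unit vectors $(\dot\zeta,\dot t,\dot s)$ whose variations are tangent on this set. Here $\dot t_1=0$.

On the part in $L_j$, \eqref{bounds} shows that $f_\theta\to\psi_\theta$ in $C^1$, jointly in the point and the parameter. So the normal part of the variation is $(\dot\zeta+\dot t_j)\kappa+o(1)$. As $\kappa$ is analytic and not identically zero, $\dot\zeta\to0$ and $\dot t\to0$.

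Over the part in $\Pi$, one sheet of $\zeta N_\theta$ is the graph of a function. By \eqref{bounds}, this function divided by $\tau^3$ converges to $\zeta w_\theta(\cdot/\zeta)$, again jointly in $C^1$. Hence $\sum_i\dot s_iE(\cdot,q_i)\times n_i\to0$. The three fields are analytic and have different poles, so they are linearly independent on any open set. Thus $\dot s\to0$, a contradiction.
\end{proof}

We now fix such a small $\tau$.

\begin{prop}\label{complete}
Let $\mu\in(\delta,1)$. The map $(\zeta,\theta)\mapsto\zeta N_\theta$ is a homeomorphism from a neighbourhood of $(1,\theta_\tau)$ in $\R^+\times c^{-1}(c^*)$ to a neighbourhood of $N$ in $\{N'\in\M(N,\mu):N'=-N'\}$.
\end{prop}

\begin{proof}
Let $\mathcal Z$ be a small neighbourhood of $(v_{\theta_\tau},c^*)$ in
$$\{(v,c):v\in C^{1,a}_\mu(\nu)\text{ odd},\ c\in\R^3,\ F(\theta_\tau,v,c)=0\}.$$
At weight $\delta$ the linearised operator is surjective with 6-dimensional kernel, by Proposition \ref{glue}. On each end it is asymptotic to a constant multiple of the flat Dirac operator, and there are no critical weights for odd sections in $(-2,1)$. So the index is the same at weight $\mu$, and the cokernel, which can only shrink as the weight increases, is still zero. By the implicit function theorem, $\mathcal Z$ is a 6-manifold.

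The fibres of $\mathcal R_c\nu$ are transverse to $N$ for $c$ near $c^*$. Hence every centrally symmetric associative near $N$ which is AC to $C_c$ with rate $\mu$ is the image of $\mathcal R_c(\iota_{\theta_\tau}+v)$ for a unique nearby odd $v$. In particular, by elliptic regularity, $\mathcal Z\cap\{c=c^*\}$ is a neighbourhood of $N$ in the centrally symmetric part of $\M(N,\mu)$.

Writing $\zeta N_\theta$ in this way with $c=c(\theta)$ defines a map from a neighbourhood of $(1,\theta_\tau)$ in $\R^+\times B$ to $\mathcal Z$. On compact subsets of $M$ the resulting sections depend smoothly on $(\zeta,\theta)$. On the ends they are uniformly $O(r^\delta)$. As $\delta<\mu$, the map is continuous into $C^{1,a}_\mu$. By Lemma \ref{imm}, its restriction to a compact subset of $M$ has injective derivative, so it is locally injective.

Both spaces are 6-manifolds. By invariance of domain, the map is a homeomorphism onto a neighbourhood of $(v_{\theta_\tau},c^*)$ in $\mathcal Z$. Restricting to $c=c^*$ gives the result.
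\end{proof}

To pass from the symmetric part to the whole moduli space we use a theorem of P.~A.~Smith; see \cite[Chapter V, Theorem 2.2]{Borel}.

\begin{thm}\label{smith}
Each component of the fixed point set of a continuous involution of a topological manifold is a $\Z_2$-cohomology manifold. In particular, where the fixed point set is locally a polyhedron, its local $\Z_2$-homology at each point has total dimension one.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{glue}, $N$ is connected, embedded, centrally symmetric and AC with rate $-2$ to the seven planes $C_{c^*}$. For this cone $\D=\Z\setminus\{-1\}$. So, by Proposition \ref{rates}, $\M(N,\lambda)$ agrees near $N$ with $\M(N,-1)$ for $\lambda\in[-2,0)$, and with $\M(N,\frac12)$ for $\lambda\in[0,1)$. Proposition \ref{complete} applies to both of these rates. Since $\theta_\tau$ is a fold of $c$, the set $c^{-1}(c^*)$ near $\theta_\tau$ is homeomorphic to $\mathcal Q$ near $0$. This proves (i).

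The map $N'\mapsto-N'$ is a continuous involution of $\M(N,\lambda)$ near $N$, and it fixes $N$. Suppose that some open neighbourhood of $N$ is a topological manifold. Intersecting it with its image, we may assume that it is invariant. By (i), the fixed point set near $N$ is $\R\times\mathcal Q$, which is the cone over the suspension of two disjoint circles. Its local $\Z_2$-homology at the vertex is $\Z_2$ in degree $2$ and $\Z_2^2$ in degree $3$. This contradicts Theorem \ref{smith}, and proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bera} G.~Bera, {\it Deformations and Desingularizations of Conically Singular Associative Submanifolds}, arXiv:2310.01741.

\bibitem{Borel} A.~Borel et al., {\it Seminar on Transformation Groups}, Annals of Mathematics Studies {\bf 46}, Princeton University Press, 1960.

\bibitem{Butscher} A.~Butscher, {\it Regularizing a Singular Special Lagrangian Variety}, Comm. Anal. Geom. {\bf 12} (2004), 733--791.

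\bibitem{Englebert} G.~Englebert, {\it Conically Singular Cayley Submanifolds I: Deformations}, arXiv:2309.07830.

\bibitem{Gayet} D.~Gayet, {\it Smooth Moduli Spaces of Associative Submanifolds}, arXiv:1011.1744.

\bibitem{HarLaw} R.~Harvey and H.~B.~Lawson, {\it Calibrated Geometries}, Acta Math. {\bf 148} (1982), 47--157.

\bibitem{IJO} Y.~Imagi, D.~Joyce and J.~Oliveira dos Santos, {\it Uniqueness Results for Special Lagrangians and Lagrangian Mean Curvature Flow Expanders in $\C^m$}, Duke Math. J. {\bf 165} (2016), 847--933.

\bibitem{JoyceV} D.~Joyce, {\it Special Lagrangian Submanifolds with Isolated Conical Singularities. V. Survey and Applications}, J. Differential Geom. {\bf 63} (2003), 279--347.

\bibitem{JoyceConj} D.~Joyce, {\it Conjectures on Counting Associative 3-folds in $\Gt$-manifolds}, arXiv:1610.09836.

\bibitem{Lawlor} G.~Lawlor, {\it The Angle Criterion}, Invent. Math. {\bf 95} (1989), 437--446.

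\bibitem{LeeLeung} J.-H.~Lee and N.~C.~Leung, {\it Geometric Structures on $\Gt$ and $\mathrm{Spin}(7)$-manifolds}, arXiv:math/0202045.

\bibitem{LM} R.~B.~Lockhart and R.~C.~McOwen, {\it Elliptic Differential Operators on Noncompact Manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. {\bf 12} (1985), 409--447.

\bibitem{Lotay} J.~D.~Lotay, {\it Asymptotically Conical Associative 3-folds}, Q. J. Math. {\bf 62} (2011), 131--156, arXiv:0802.3536.

\bibitem{Marshall} S.~P.~Marshall, {\it Deformations of Special Lagrangian Submanifolds}, D.Phil. thesis, University of Oxford, 2002.

\bibitem{MP} V.~G.~Maz'ya and B.~A.~Plamenevskij, {\it Estimates in $L_p$ and in H\"older Classes and the Miranda--Agmon Maximum Principle for Solutions of Elliptic Boundary Value Problems in Domains with Singular Points on the Boundary}, Amer. Math. Soc. Transl. {\bf 123} (1984), 1--56.

\bibitem{McLean} R.~C.~McLean, {\it Deformations of Calibrated Submanifolds}, Comm. Anal. Geom. {\bf 6} (1998), 705--747.

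\bibitem{Pacini1} T.~Pacini, {\it Deformations of Asymptotically Conical Special Lagrangian Submanifolds}, Pacific J. Math. {\bf 215} (2004), 151--181.

\bibitem{Pacini2} T.~Pacini, {\it Special Lagrangian Conifolds, II: Gluing Constructions in $\C^m$}, arXiv:1109.3339.

\bibitem{Traizet} M.~Traizet, {\it An Embedded Minimal Surface with No Symmetries}, J. Differential Geom. {\bf 60} (2002), 103--153.

\end{thebibliography}
\end{document}
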